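\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cM}{{\cal M}}
\newcommand{\head}[1]{\medskip\noindent\underline{\bf #1}:}

\begin{document}

\title{The Higgs mechanism in reverse: the vacua of renormalizable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we ask which patterns of gauge symmetry breaking can occur at the absolute minimum of a renormalizable potential. We first allow arbitrary scalar fields. For every compact gauge group, we prove that every closed subgroup, and every gauge boson mass matrix compatible with it, can be obtained with no physical massless scalars. We then turn to the electroweak theory with one scalar multiplet of isospin $T$ and hypercharge $Y$. We prove that the potential can select the vacuum that preserves electromagnetism, on an open set of couplings, whenever $3Y>T+1$. This includes every multiplet beyond the doublet in the infinite family with $\rho=1$. Apart from the doublet, the condition is also necessary for $T\le 7/2$, the range allowed by perturbative unitarity, and for $Y=1/2$ at any isospin. We conclude with the cases that remain open.
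\end{abstract}

\tableofcontents

\section{Vacua and renormalizable potentials}

\subsection{Why reverse the Higgs mechanism}

The Anderson--Brout--Englert--Higgs (ABEH) mechanism is usually run in one direction, as in Burdman's lectures~\cite{burdman}. One picks a scalar representation, picks a vacuum expectation value (VEV), and computes the unbroken group and the gauge boson masses. For the doublet of the electroweak standard model the second choice is harmless, since all directions of the VEV are related by gauge transformations. For a general representation they are not. The direction is decided by the potential, and a polynomial of degree four has only a few couplings with which to decide it.

For example, a multiplet of isospin $T$ and hypercharge $Y>0$, with a VEV $v/\sqrt2$ in its neutral component, gives
\be
M_W^2=\frac{g^2v^2}{2}\left[T(T+1)-Y^2\right],\qquad M_Z^2=(g^2+g'^2)\,v^2Y^2,
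\ee
so that
\be
\rho=\frac{M_W^2}{M_Z^2\cos^2\theta_W}=\frac{T(T+1)-Y^2}{2Y^2}.
\label{rho}
\ee
It is well known~\cite{horejsi,ivanov} that $\rho=1$ has infinitely many solutions,
\be
(T,Y)=\left(\tfrac12,\tfrac12\right),\ (3,2),\ \left(\tfrac{25}{2},\tfrac{15}{2}\right),\ (48,28),\ \dots
\label{pell}
\ee
But (\ref{rho}) {\em assumes} that the VEV is neutral. It does not tell us whether any potential puts it there. So we will run the mechanism backwards: given the desired outcome, we look for a potential that produces it.

Parts of this problem have a long history. The breaking patterns of the smallest representations of the classical groups go back to Li~\cite{li}. By a theorem of Mostow and Palais~\cite{mostow,bredon}, every closed subgroup of a compact Lie group is the stabilizer of some vector in some representation, a fact used for gauge theories in~\cite{heidenreich}. This provides a candidate VEV, but not a renormalizable potential or a prescribed spectrum. Potentials have been studied for particular discrete subgroups~\cite{etesi,rachlin}.

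For one $SU(2)\times U(1)$ multiplet, the quartic invariants and the conditions for boundedness are given in~\cite{lavoura}, and the minimization for $T=3/2$ and $5/2$ in~\cite{greljo}. The same function is the mean field energy of a spinor condensate, whose phases have been mapped for spin 2 and, partly numerically, for spin 3~\cite{ciobanu,diener,kawaguchi}. Our results overlap with these studies for $T\le3$, and we claim no novelty for those individual cases or for the elementary case $Y=T$. For higher spin, M\"akel\"a and Suominen~\cite{makela} suggested that the so-called inert states, which include the eigenstates of $t^3$, are ground states for some values of the couplings. We know of no earlier criterion valid for arbitrary $T$.

Below we solve the inverse problem completely when the scalar content is free (Theorem~1). We then give a sufficient condition for a single electroweak multiplet of any size (Theorem~2), and show that it is sharp for $T\le7/2$ and for $Y=1/2$ (Theorem~3). All statements are at tree level.

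\subsection{Proper vacua}

Let $G$ be a compact Lie group with algebra $\mathfrak g$, acting orthogonally on a finite set of real scalar fields. A {\em renormalizable potential} is a $G$-invariant polynomial $V$ of degree at most four. Absorbing the gauge couplings in the generators, the gauge boson mass matrix at a vacuum $\phi_0$ is the quadratic form
\be
\cM(X,X)=|X\phi_0|^2,\qquad X\in\mathfrak g .
\label{massform}
\ee
The unbroken group $H$ is the stabilizer of $\phi_0$. By Goldstone's theorem, the Hessian of $V$ vanishes along the gauge orbit $G\phi_0$. We call $\phi_0$ a {\em proper vacuum} if
\begin{enumerate}
\item[(V1)] the absolute minima of $V$ are exactly the points of $G\phi_0$, and
\item[(V2)] the Hessian has no other null directions, so that all physical scalars are massive.
\end{enumerate}
These are the properties of the standard model vacuum. They also guarantee that the breaking pattern is not the result of a tuning.

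\head{Lemma 1}
{\em Let $V$ have a positive definite quartic part and a proper vacuum with unbroken group $H$. Then so does every renormalizable potential whose couplings are close enough to those of $V$.}

\head{Proof}
The quartic part confines the minima of the perturbed potential to a fixed bounded set. By (V1) they then lie as close as we wish to $G\phi_0$. Take a small ball $B$ around $\phi_0$ in the affine space normal to the orbit. By the slice theorem~\cite{bredon}, $G\cdot B$ is a neighborhood of the orbit, $B$ is $H$-invariant, and every point of $B$ has its stabilizer inside $H$. By (V2) the Hessian along $B$ is positive definite, and it stays so after the perturbation. There is then exactly one minimum in $B$. Being unique it is fixed by $H$, so its stabilizer is $H$. Its orbit has dimension complementary to that of $B$, which gives (V2). QED.

\section{The inverse problem for a general gauge group}

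\subsection{A converse of the ABEH mechanism}

Let us start with $G=SU(2)$. A doublet breaks it completely and gives three equal masses. The highest weight state of a spin $j$ multiplet gives squared masses in the ratios $1:1:2j$. So large representations can make the spectrum very uneven, and we may wonder what restrictions survive if all representations are allowed.

Three of them can be read from (\ref{massform}). The form $\cM$ is positive semidefinite, it is invariant under the adjoint action of $H$, and its null space is the algebra $\mathfrak h$ of $H$. There are no others.

\head{Theorem 1}
{\em Let $G$ be a compact Lie group and $H$ any closed subgroup. Let $\cM$ be any $H$-invariant positive semidefinite form on $\mathfrak g$ with null space $\mathfrak h$. Then there is a renormalizable potential, with positive definite quartic part, that has a proper vacuum with unbroken group $H$ and gauge boson mass matrix $\cM$.}

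\medskip
For instance, the three masses in a completely broken $SU(2)$ theory can be any three positive numbers. We prove the theorem in two stages: first we find the VEV, and then the potential.

\subsection{Finding the VEV}

Let ${\cal P}$ be the vector space of $H$-invariant symmetric forms on $\mathfrak g/\mathfrak h$, and ${\cal P}_+$ the open cone of positive definite ones, so that $\cM\in{\cal P}_+$. Let ${\cal C}\subset{\cal P}$ be the set of forms (\ref{massform}) obtained from $H$-invariant vectors in all finite dimensional representations. Mass matrices add under direct sums, so ${\cal C}$ is a convex cone. We claim that
\be
\boxed{~{\cal P}_+\subset{\cal C}~}
\label{cone}
\ee
A convex set has the same interior as its closure, so it is enough to show that ${\cal P}_+\subset\overline{\cal C}$.

Suppose that some $\cM'\in{\cal P}_+$ is not in $\overline{\cal C}$. Then there is a linear functional $L$ that is non-negative on ${\cal C}$ and negative at $\cM'$. We write it as contraction with a symmetric tensor $S^{ab}$ on $\mathfrak g/\mathfrak h$, which we may average over $H$ to make it invariant. Since $\cM'$ is a sum of squares of linear forms, there is a $\xi\in(\mathfrak g/\mathfrak h)^*$ with $S(\xi,\xi)<0$.

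We now test $L$ on rapidly oscillating functions. Let $G$ act on $L^2(G)$ by left translations. A smooth function $f$ is $H$-invariant if $f(hg)=f(g)$ for all $h\in H$. In that case
\be
Df(g)(X)=\frac{d}{d\tau}f(e^{\tau X}g)\Big|_{\tau=0}
\ee
is a linear form on $\mathfrak g/\mathfrak h$, and $\cM_f(X,X)=\int_G|Df(g)(X)|^2\,dg$.

Choose a real invariant function $\theta$ with $D\theta=\xi$ at the identity. The set where $S(D\theta,D\theta)<0$ is open, non-empty and $H$-invariant. Let $\chi\ne0$ be a smooth real invariant function supported in it. For $f=\chi e^{i\omega\theta}$ we have
\be
L(\cM_f)=\int_G\left[S(D\chi,D\chi)+\omega^2\chi^2\,S(D\theta,D\theta)\right]dg ,
\ee
which is negative for large $\omega$.

Finally we truncate the Peter--Weyl series of $f$. Truncation commutes with left translations. So the truncated functions are $H$-invariant vectors of finite dimensional representations, and their derivatives converge in $L^2$ to those of $f$. Some element of ${\cal C}$ then has $L<0$. This contradiction proves (\ref{cone}).

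We also need the stabilizer to be exactly $H$. Take a Mostow--Palais vector $\phi_*$ with stabilizer $H$, scaled down until $\cM-\cM_*\in{\cal P}_+$, where $\cM_*$ is its mass matrix. Since ${\cal P}_+$ is an open cone, it contains a basis $\cM_1,\dots,\cM_N$ of ${\cal P}$ such that $\cM-\cM_*=\sum_is_i^0\cM_i$ with all $s_i^0>0$. By (\ref{cone}), each $\cM_i$ comes from an $H$-invariant vector $\phi_i$. Then, for all $s_i>0$, the vector
\be
\phi(s)=\left(\phi_*,\sqrt{s_1}\,\phi_1,\dots,\sqrt{s_N}\,\phi_N\right)
\ee
in the direct sum representation $R$ has stabilizer $H$ and mass matrix $\cM_*+\sum_is_i\cM_i$.

\subsection{Finding the potential}

Invariant polynomials separate the orbits of a compact group, so the orbit ${\cal O}=G\phi(s)$ is a real algebraic set. Such a set always has non-singular points~\cite{bcr}, and here all points are equivalent under $G$. Its ideal is finitely generated. So there is a degree $D$ such that the polynomials of degree at most $D$ vanishing on ${\cal O}$ have two properties:
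\begin{itemize}
\item their common zero set is ${\cal O}$;
\item at each point of ${\cal O}$, the common kernel of their differentials is the tangent space.
\end{itemize}
Changing $s$ is an invertible linear map that commutes with $G$, so the same $D$ works for all $s$.

The degree $D$ may be large. We lower it by the standard device of treating monomials as new variables. Introduce fields $\Phi=(\Phi_1,\dots,\Phi_D)$ with $\Phi_k\in R^{\otimes k}$, and consider the VEV
\be
\langle\Phi\rangle=\left(\phi,\ \eta\,\phi\otimes\phi,\ \dots,\ \eta^{D-1}\phi^{\otimes D}\right),\qquad \phi=\phi(s).
\ee
Its stabilizer is still $H$. Its mass matrix is a smooth ${\cal P}$-valued function of $(s,\eta)$, equal to $\cM_*+\sum_is_i\cM_i$ at $\eta=0$. By the implicit function theorem, we can choose $\eta\neq0$ and $s$ close to $s^0$ so that it equals $\cM$ exactly.

Let ${\cal A}$ be the affine span of the orbit $G\langle\Phi\rangle$. In suitable mass units, we take
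\be
\boxed{~V=\sum_{k=2}^D\left|\Phi_k-\eta\,\Phi_1\otimes\Phi_{k-1}\right|^2+{\rm dist}(\Phi,{\cal A})^2+\left(|\Phi|^2-|\langle\Phi\rangle|^2\right)^2~}
\label{vgeneral}
\ee
The second term is an invariant quadratic polynomial. So $V$ is renormalizable, and its quartic part is at least $|\Phi|^4$. It is non-negative and vanishes on the orbit.

Conversely, suppose that $V=0$. The first term puts $\Phi$ on the graph $\Phi_k=\eta^{k-1}\Phi_1^{\otimes k}$. On this graph, any polynomial $P(\Phi_1)$ of degree at most $D$ equals an affine function of $\Phi$. If $P$ vanishes on ${\cal O}$, this affine function vanishes on $G\langle\Phi\rangle$ and hence on ${\cal A}$. The second term then forces $P(\Phi_1)=0$ for all such $P$. Thus $\Phi_1\in{\cal O}$, which proves (V1).

Since $V$ is a sum of squares that vanish at the vacuum, a null vector $\delta\Phi$ of its Hessian is tangent to the graph and parallel to ${\cal A}$. The same argument gives $dP(\delta\Phi_1)=0$ for all $P$. So $\delta\Phi_1$ is tangent to ${\cal O}$, and $\delta\Phi$ is tangent to the orbit. This proves (V2), and with it Theorem~1. QED.

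\section{The electroweak theory with one multiplet}

Theorem 1 needs many scalars. The standard model has a single irreducible multiplet, and we now impose this restriction on the $SU(2)_L\times U(1)_Y$ theory.

\subsection{The potential}

Let $\Phi=\sum_\mu\Phi_\mu|\mu\rangle$ have isospin $T$ and hypercharge $Y>0$, where $\mu$ is the eigenvalue of $t^3$. We assume that there is a neutral component, i.e.\ that
\be
n\equiv T-Y
\ee
is a non-negative integer. With electric charge $t^3+Y$, this is the component $\mu=-Y$. It is convenient to rotate it by $\pi$, so that the neutral vacuum reads
\be
\langle\Phi\rangle=\frac{v}{\sqrt2}\,e_0,\qquad e_0\equiv|Y\rangle,\qquad v>0 .
\label{neutral}
\ee
We call the multiplet {\em viable} if (\ref{neutral}) is a proper vacuum of some renormalizable potential.

We write $ab=\frac12(a\otimes b+b\otimes a)$ for the symmetric product. It contains the total isospins $J=2T,2T-2,\dots$, once each, and from now on $J$ takes only these values. Note that $2Y$ is one of them. With $\Pi_J$ the projectors, the quartic invariants are
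\be
I_J(\Phi)=|\Pi_J(\Phi\Phi)|^2,\qquad \sum_JI_J=|\Phi|^4 .
\ee
Hypercharge conservation leaves $-m^2|\Phi|^2+\sum_J\lambda_JI_J$ as the most general potential. If (\ref{neutral}) is a stationary point, we can rewrite it, up to a constant, as
\be
V=\lambda\left(|\Phi|^2-\frac{v^2}{2}\right)^2+W(\Phi),\qquad W=\sum_Jw_JI_J,\qquad W(e_0)=0 .
\label{vew}
\ee
For the doublet $W=0$. In general, it is $W$ that selects the direction of the VEV.

For $\delta$ orthogonal to $e_0$, conservation of $t^3$ removes the linear term in $W(e_0+\delta)$. The quadratic term is
\be
W_2(\delta)=\sum_Jw_J\Big[\,4|\Pi_J(e_0\delta)|^2+2\,{\rm Re}\,\big\langle\Pi_J(e_0e_0),\Pi_J(\delta\delta)\big\rangle\Big].
\label{w2}
\ee
The radial mode does not mix with $\delta$, and has $m_h^2=2\lambda v^2$. The Nambu--Goldstone directions are $ie_0$ and $i(\alpha t^++\alpha^*t^-)e_0$, with $\alpha$ complex. Since $t^-e_0\neq0$, the space
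\be
{\cal S}=\left\{\delta:\ \delta_Y=\delta_{Y-1}=0\right\}
\ee
is a complement to the radial and Nambu--Goldstone directions. So at a minimum, (V2) holds if and only if $\lambda>0$ and $W_2$ is positive definite on ${\cal S}$.

We will need two standard Clebsch--Gordan coefficients. With $\gamma_\mu^2=(T+\mu)!/(T-\mu)!$ we have $t^+|\mu\rangle=(\gamma_{\mu+1}/\gamma_\mu)|\mu+1\rangle$. Solving for the highest weight state and lowering it once gives
\begin{align}
\langle\mu,\mu'|J,J\rangle&=N_J(-1)^{T-\mu}\gamma_\mu\gamma_{\mu'}, &&\mu+\mu'=J,\label{cg1}\\
\langle\mu,\mu'|J,J-1\rangle&=N_J(-1)^{T-\mu}\gamma_\mu\gamma_{\mu'}\,(\mu-\mu')\sqrt{J/2}, &&\mu+\mu'=J-1,\label{cg2}
\end{align}
with $N_J\ne0$. Reversing the signs of all the weights changes these coefficients at most by a sign.

\subsection{States with no pairs of low isospin}

The pair $e_0e_0$ has $t^3=2Y$, so it has no component with $J<2Y$. This suggests that we penalize
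\be
I_<\equiv\sum_{J<2Y}I_J .
\ee
The penalty also vanishes on the subspace $E$ spanned by the $|\mu\rangle$ with $\mu\ge Y$, and on all rotations of $E$. The key step is to show that it vanishes nowhere else.

\head{Lemma 2}
{\em Let $3Y>T+1$. If $I_<(\Phi)=0$, then an $SU(2)$ rotation takes $\Phi$ into $E$.}

\medskip
In the language of binary forms of degree $d=2T$, this says that a set of quadratic equations forces a root of multiplicity at least $d-n$. Weyman~\cite{weyman} proved this for $d>4n$ (see also~\cite{massri}), a range that already contains the multiplets (\ref{pell}). Since $3Y-T$ is an integer, our hypothesis is equivalent to
\be
d\ge3n+2 ,
\label{range}
\ee
and we will see that this range is optimal.

We use the following theorem of Sylvester (see~\cite{iarrobino}, Theorem 1.44). Let $f\neq0$ be a binary form of degree $d$. Let $\ell$ be the lowest order of a non-zero homogeneous differential operator ${\cal D}$, with constant coefficients, such that ${\cal D}f=0$. Then for $0\le k\le d$ the derivatives of $f$ of order $k$ span a space of dimension
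\be
\min(k+1,\ d-k+1,\ \ell).
\label{sylvester}
\ee

\head{Proof}
We represent $\Phi\neq0$ by the form
\be
f(z)=\sum_\mu\binom{d}{T+\mu}^{1/2}\Phi_\mu\,z_1^{T+\mu}z_2^{T-\mu},
\ee
so that $\Phi\Phi$ is represented by $f(z)f(z')$. Cayley's operator $\Omega=\partial_{z_1}\partial_{z_2'}-\partial_{z_2}\partial_{z_1'}$ commutes with $SU(2)$. Set $r=2n+1$. The image of $\Omega^r$ has degree $d-r=2Y-1$ in each of $z$ and $z'$, so it contains only isospins up to $2Y-1$. Thus $\Omega^r$ annihilates every component with $J\ge2Y$. By hypothesis there are no others, and
\be
\Omega^rf(z)f(z')=0 .
\label{omega}
\ee

Forms of degree $r$ make up a space of dimension $2n+2$. On it we have the bilinear form $B(h,h')=\Omega^rh(z)h'(z')$. It is non-degenerate, since it pairs each monomial $z_1^iz_2^{r-i}$ with $z_1^{r-i}z_2^i$ and with no other. Let $U$ be the span of the derivatives of $f$ of order $d-r$. Differentiating (\ref{omega}) $d-r$ times in $z$ and $d-r$ times in $z'$, we find that $B$ vanishes identically on $U$. Therefore
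\be
\dim U\le n+1 .
\ee

Now take $k=d-r$ in (\ref{sylvester}). The second entry is $2n+2$, and by (\ref{range}) the first is at least $n+2$. So the minimum must be the third one:
\be
\ell=\dim U\le n+1 .
\ee
The operator ${\cal D}$ maps forms of degree $r$ onto forms of degree $r-\ell$, so its kernel there has dimension $\ell$. This kernel contains $U$, and so it equals $U$.

Regard ${\cal D}$ as a polynomial in $(\partial_{z_1},\partial_{z_2})$. For each of its zeros $a=(a_1,a_2)$, the form $(a\cdot z)^r$ is in the kernel, and hence in $U$. For two zeros $a$ and $b$ we then have
\be
0=B\big((a\cdot z)^r,(b\cdot z)^r\big)=(r!)^2\,(a_1b_2-a_2b_1)^r .
\ee
All the zeros are therefore proportional, and ${\cal D}$ is a power of a first order operator. After an $SU(2)$ rotation we have $\partial_{z_2}^\ell f=0$. So $f$ has degree at most $\ell-1\le n$ in $z_2$, which means that $\Phi\in E$. QED.

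\medskip
To see that the range is optimal, let $Y\ge1$ and $3Y\le T+1$, and take $\Phi=|Y\rangle+|-T\rangle$. The three terms of $\Phi\Phi$ have $|t^3|=2Y$, $2T$ and $n\ge2Y-1$, so $I_<=0$. But the roots of the corresponding form have multiplicity $n$ or $1$, and those of a form in $E$ include one of multiplicity at least $d-n$.

\subsection{Building the neutral vacuum}

We now penalize the pairs with $J<2Y$ and reward those with $J=2Y$. Define
\be
\boxed{~W_\Lambda=\Lambda\,I_<+\kappa\,|\Phi|^4-I_{2Y}~},\qquad \kappa\equiv I_{2Y}(e_0),
\label{wlambda}
\ee
where $\kappa>0$ by (\ref{cg1}).

\head{Theorem 2}
{\em Every multiplet with}
\be
\boxed{~3Y>T+1~}
\label{criterion}
\ee
{\em is viable. For all large enough $\Lambda$, the potential (\ref{vew}) with $\lambda>0$ and $W$ any positive multiple of $W_\Lambda$ has (\ref{neutral}) as a proper vacuum. The vacuum remains proper and neutral on an open set of couplings.}

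\head{Proof}
There are three steps.

\medskip\noindent
{\em 1. Where the penalty vanishes.} For $\Phi\in E$, every term of $\Phi\Phi$ has $t^3\ge2Y$. Only $\Phi_Y^2\,e_0e_0$ can then contribute to $J=2Y$, and
\be
W_\Lambda(\Phi)=\kappa\left(|\Phi|^4-|\Phi_Y|^4\right),\qquad\Phi\in E .
\label{onE}
\ee
By Lemma 2, a unit vector with $I_<=0$ has $I_{2Y}<\kappa$ unless it lies on the gauge orbit of $e_0$.

\medskip\noindent
{\em 2. Near the vacuum.} We split the quadratic term as $W_2=\Lambda A_1+A_0$. Since $\Pi_J(e_0e_0)=0$ for $J<2Y$, equation (\ref{w2}) gives
\be
A_1(\delta)=4\sum_\mu\nu_\mu|\delta_\mu|^2,\qquad \nu_\mu=\sum_{J<2Y}\langle Y,\mu|J,Y+\mu\rangle^2 .
\ee
For $\mu>Y$ we have $\nu_\mu=0$. For $-T\le\mu\le Y-2$, the weight $M=Y+\mu$ lies between $-n$ and $2Y-2$. Condition (\ref{range}) is the same as $n\le2Y-2$, so $|M|\le2Y-2$. One of the numbers $|M|$ and $|M|+1$ has the parity of $2Y$, and is then an allowed $J\le2Y-2$. Its coefficient is non-zero by (\ref{cg1}) or (\ref{cg2}), because $\mu\ne Y$. So $\nu_\mu>0$.

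It follows that the kernel of $A_1$ in ${\cal S}$ is ${\cal S}\cap E$. On this kernel (\ref{onE}) gives $A_0=2\kappa|\delta|^2$. Hence $A_1$ has a positive lower bound on the compact set of unit vectors of ${\cal S}$ with $A_0\le0$. So there is a $\Lambda_1>0$ such that $W_2$ is positive definite on ${\cal S}$ for all $\Lambda\ge\Lambda_1$. This is (V2).

\medskip\noindent
{\em 3. Away from the vacuum.} By the inverse function theorem, every vector close to $e_0$ is a gauge transform of a positive multiple of $e_0+\delta$, with $\delta\in{\cal S}$ small. By step 2, the orbit of $e_0$ then has an open neighborhood ${\cal N}$ in the unit sphere where $W_{\Lambda_1}>0$ off the orbit. Since $W_\Lambda$ is non-decreasing in $\Lambda$, the same ${\cal N}$ works for all $\Lambda\ge\Lambda_1$.

Outside ${\cal N}$ we only need to consider the unit vectors with $I_{2Y}\ge\kappa$. They form a compact set, on which $I_<>0$ by step 1. So $W_\Lambda>0$ there too once $\Lambda$ is large enough. Then $V\ge0$, with equality only on the orbit of (\ref{neutral}). This is (V1).

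The quartic part of $V$ is positive definite, so Lemma 1 applies. The perturbed vacuum has the same unbroken group, and is therefore still proportional to $e_0$. QED.

\medskip
Only the ratios of the couplings in $W$ matter, so all the quartic couplings can be as small as we like.

\subsection{Multiplets that are not viable}

When (\ref{criterion}) fails, the construction above breaks down. We now show that in many cases no other potential can replace it.

\head{Theorem 3}
{\em The following multiplets are not viable:
\begin{enumerate}
\item[(a)] all those with $Y=1/2$ and $T\ge3/2$;
\item[(b)] $(T,Y)=(2,1)$, $(3,1)$ and $(7/2,3/2)$.
\end{enumerate}}

\head{Proof of (a)}
We derive a sum rule for the charged scalar modes. The idea of relating the second and third azimuthal modes comes from the work of Chossat and Lauterbach~\cite{chossat} on axisymmetric solutions in real representations.

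Let $c=T(T+1)-3/4$, and for $k\geq1$ define $e_{\pm k}=(t^\pm)^ke_0$. Some of these vectors may vanish. We have $t^-e_k=p_ke_{k-1}$ and $t^+e_{-k}=q_ke_{1-k}$, with
\be
p_1=c,\quad p_2=c-3,\quad p_3=c-8,\qquad q_1=c+1,\quad q_2=c .
\ee
Fix $J$, which is now odd, and set $x=J(J+1)$ and $u=\Pi_J(e_0e_0)$. The total isospin operators $J^\pm$ act on products by the Leibniz rule. On states of weight $M$ they satisfy $J^\mp J^\pm=x-M(M\pm1)$.

We have $\Pi_J(e_0e_1)=\frac12J^+u$. Applying $J^+$ to $J^-(e_1e_1)=2c\,e_0e_1$ gives
\be
(x-6)\,\Pi_J(e_1e_1)=c\,(J^+)^2u ,
\ee
where $x\ne6$ because $J$ is odd. Using $J^+(e_0e_1)=e_1e_1+e_0e_2$ and $J^+(e_0e_2)=\frac12J^+(e_1e_1)+e_0e_3$, we obtain the first of the two formulas
\be
\Pi_J(e_0e_k)=\frac{x-6-kc}{2(x-6)}\,(J^+)^ku,\qquad
\Pi_J(e_0e_{-k})=\frac{x-k(c+1)}{2x}\,(J^-)^ku,\qquad k=2,3 .
\ee
The second follows in the same way from $x\,\Pi_J(e_{-1}e_{-1})=(c+1)(J^-)^2u$. Successive applications of $J^+$ multiply $|u|^2$ by $x-2$, $x-6$ and $x-12$. Those of $J^-$ multiply it by $x$, $x$ and $x-2$.

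Next, applying $J^-J^+=x-2$ to $e_ke_{-k}$ shows that $\Pi_J(e_ke_{-k})=P_k\,u$. In terms of $y=x-2c-2$ we have $P_0=1$, $P_1=y/2$ and
\be
P_{k+1}=(x-2-p_{k+1}-q_k)P_k-p_kq_kP_{k-1}.
\ee
This gives $P_2=\frac12y(y+2)-c(c+1)$ and
\be
2P_3=y^3+10y^2+(16+c-3c^2)\,y-16c(c+1).
\label{p3}
\ee

We can now evaluate (\ref{w2}) in the form $W_2(\delta)=\sum_Jw_J|u|^2F(\delta)$, with
\begin{align}
F(e_1)&=y+2c,\qquad F(e_{-2})=y^2,\qquad F(e_2)=\frac{(x-2)(x-6-2c)^2}{x-6},\\
F(e_3-e_{-3})&=\frac{(x-2)(x-12)(x-6-3c)^2}{x-6}+(x-2)(x-3c-3)^2-4P_3 .\label{f3}
\end{align}
The pole at $x=6$ cancels when we add $\frac{27}{2}F(e_2)$ to the first term of (\ref{f3}). Up to terms independent of $J$,
\begin{align}
\frac{(x-2)(x-12)(x-6-3c)^2}{x-6}+\frac{27}{2}F(e_2)&=y^3-\tfrac12y^2+(-3c^2+4c-14)\,y+\cdots,\\
(x-2)(x-3c-3)^2&=y^3-2y^2+(-3c^2-2c+1)\,y+\cdots .
\end{align}
Together with (\ref{p3}), these give
\be
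F(e_3-e_{-3})+\tfrac{27}{2}F(e_2)=-\tfrac{45}{2}y^2-45y+\cdots .
\ee
The omitted constants do not contribute to $W_2$, because $\sum_Jw_J|u|^2=W(e_0)=0$. For every choice of couplings we then have
\be
\boxed{~2W_2(e_3-e_{-3})+27\,W_2(e_2)+45\,W_2(e_{-2})+90\,W_2(e_1)=0~}
\label{sumrule}
\ee
At a local minimum the four terms are non-negative, so each of them vanishes. For $T\ge3/2$, $e_{-2}$ is a non-zero vector of ${\cal S}$. There is then a massless doubly charged scalar, and (V2) fails. QED.

\head{Proof of (b)}
In each case there is a charge breaking state with exactly the same invariants as $e_0$. For $\Psi=\sqrt s\,|T\rangle+\sqrt{1-s}\,|\mu\rangle$, the three terms of $\Psi\Psi$ have different weights. Therefore
\be
I_J(\Psi)=s^2\,\delta_{J,2T}+2s(1-s)\,b_J+(1-s)^2c_J,
\label{twin}
\ee
where $b_J=2\langle T,\mu|J,T+\mu\rangle^2$ and $c_J=\langle\mu,\mu|J,2\mu\rangle^2$. We make the following choices.
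\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ccccccc}
\hline
$(T,Y)$ & $\mu$ & $s$ & $J$ & $b_J$ & $c_J$ & $I_J(e_0)$\\
\hline
$(2,1)$ & $-1$ & $\frac23$ & $2,4$ & $\frac67,\frac17$ & $\frac37,\frac47$ & $\frac37,\frac47$\\
$(3,1)$ & $-2$ & $\frac35$ & $2,4,6$ & $\frac{25}{42},\frac{30}{77},\frac1{66}$ & $0,\frac5{11},\frac6{11}$ & $\frac27,\frac{20}{77},\frac5{11}$\\
$(\frac72,\frac32)$ & $-\frac32$ & $\frac35$ & $3,5,7$ & $\frac{35}{66},\frac{35}{78},\frac3{143}$ & $\frac{10}{33},\frac{10}{39},\frac{63}{143}$ & $\frac{10}{33},\frac{10}{39},\frac{63}{143}$\\
\hline
\end{tabular}
\end{center}
The remaining invariant, with $J=0$ or $J=1$, vanishes for both states. Substituting in (\ref{twin}), we find $I_J(\Psi)=I_J(e_0)$ for all $J$. So the two states have the same energy for all couplings.

They are not gauge equivalent. Any gauge transform of $e_0$ is an eigenvector of the generator that points along its own vector $\Phi^\dagger t^a\Phi$. For $\Psi$ this vector is $(0,0,Y)$, but $\Psi$ is not an eigenvector of $t^3$. So (V1) fails. QED.

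\subsection{The allowed multiplets and the $\rho$ parameter}

Perturbative unitarity requires $T\le7/2$ for a complex multiplet~\cite{hally}. In this range, the only multiplets that violate (\ref{criterion}) are the doublet and those of Theorem 3. The classification is therefore complete:
\be
\boxed{~\text{for } T\le\tfrac72:\qquad\text{viable}\iff 3Y>T+1\ \ \text{or}\ \ T=\tfrac12~}
\ee
Explicitly, the viable multiplets are those with $Y=T$, together with $(5/2,3/2)$, $(3,2)$ and $(7/2,5/2)$.

We can also state a sharp result for all isospins in terms of $\rho$. If (\ref{criterion}) fails and $Y\ge1$, then $T\ge3Y-1$, and (\ref{rho}) gives $\rho\ge4-3/(2Y)\ge5/2$. If $Y=1/2$ and $T\ge3/2$, it gives $\rho\ge7$. We conclude that
\be
\boxed{~\rho<\tfrac52\quad\Longrightarrow\quad\text{viable}~}
\ee
The constant cannot be improved, since $(2,1)$ has $\rho=5/2$. In particular, every multiplet in the infinite list (\ref{pell}) breaks $SU(2)_L\times U(1)_Y$ to electromagnetism, with $M_W=M_Z\cos\theta_W$, on an open set of renormalizable couplings.

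Fermion masses still require a doublet $\Phi_1$. We can combine it with any set of viable multiplets $\Phi_i$, with any VEVs $v_i$. To the sum of their potentials we add a positive multiple of the quartic term
\be
\sum_{i>1}\sum_{a=1}^3\left(\frac{\Phi_i^\dagger t^a\Phi_i}{Y_iv_i^2}-\frac{\Phi_1^\dagger t^a\Phi_1}{Y_1v_1^2}\right)^2 .
\ee
At the minima of the separate potentials, this term vanishes exactly when all the quantization axes agree. So every absolute minimum of the total potential preserves electromagnetism. Each extra multiplet brings a global phase symmetry of this potential and a physical Nambu--Goldstone boson, as is familiar from the septet model~\cite{hisano}.

Finally, Theorem 2 applies as it stands to spinor condensates. It shows that the state $|F,m\rangle$ is the mean field ground state at zero magnetic field, on an open set of scattering lengths, whenever $3m>F+1$. This proves the suggestion of~\cite{makela} for all these states. For $F=8$, for example, it gives the five phases $m=4,\dots,8$.

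\section{Conclusions and outlook}

We have seen that renormalizability places no restriction on the ABEH mechanism as long as the scalar content is free. Every breaking pattern, and every gauge boson spectrum compatible with it, occurs at a proper vacuum. With a single electroweak multiplet there are real restrictions. The neutral vacuum can always be selected when $3Y>T+1$, while the doublet is the only viable multiplet with $Y=1/2$.

\subsection{Open questions}

\noindent
{\bf The remaining multiplets}: We have not decided the cases with $T\ge4$ and $1\le Y\le(T+1)/3$. The smallest is $(4,1)$. Lemma 2 is false for all of them, but a different potential might still work, and we do not claim that (\ref{criterion}) is necessary there.

\medskip\noindent
{\bf The size of the scalar sector}: The proof of Theorem 1 gives no bound on the representations it uses. It would be useful to know which mass matrices remain possible when the gauge interactions are required to stay perturbative. Likewise, multiplets with $T>7/2$ exceed the unitarity bound at the measured value of $g$. For them Theorem 2 is relevant to more weakly gauged or global symmetries, and to condensates.

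\medskip\noindent
{\bf Quantum corrections}: When $Y=1/2$, the sum rule (\ref{sumrule}) leaves open the possibility of a neutral minimum with charged scalars that are massless at tree level. Whether loop corrections can stabilize such a vacuum is a question that our analysis does not address.

\end{document}
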